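\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Invariant oscillating Fatou components with rank 1 limit functions for transcendental H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

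\begin{abstract}
We construct dissipative transcendental H\'enon maps with an invariant Fatou component which is neither recurrent nor escaping. Its orbits accumulate both on a saddle fixed point and on the line at infinity, and it has rank 1 limit functions with values in the stable and in the unstable manifold of the saddle. We deduce that an automorphism of $\C^2$ with constant Jacobian $\delta$ can have an invariant Fatou component with a one-dimensional limit set in its finite boundary if and only if $0<|\delta|<1$.
\end{abstract}

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\C^2$. Its \emph{Fatou set} is the largest open set on which the iterates, viewed as maps to $\P^2$, form a normal family. If $U$ is a component of this set, the limits on $U$ of sequences $F^{n_j}$ with $n_j\to\infty$ are its \emph{limit functions}, and their images are its \emph{limit sets}. By Hurwitz's Theorem a limit set lies either in $\C^2$ or in the line at infinity $\ell^\infty$. We call $U$ \emph{escaping} if all its limit sets lie in $\ell^\infty$, and \emph{oscillating} if it has limit sets of both kinds. An invariant component is \emph{recurrent} if it meets one of its limit sets.

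In one variable, an invariant Fatou component of a transcendental entire function is an attracting basin, a Siegel disk, a parabolic basin or a Baker domain. In particular it does not oscillate, and its limit functions with values in the boundary are constant.

The known results on H\'enon maps
\[
F(z,w)=(f(z)-\delta w,z)
\]
follow the same pattern. Recurrent components are described in \cite{BS91} for polynomial $f$, and in \cite{ABFP,BT} for transcendental $f$. If $f$ is a polynomial of degree $d\ge2$ and $|\delta|<d^{-2}$, Lyubich and Peters \cite{LP} proved that a non-recurrent invariant component with bounded orbits is a semi-parabolic basin. Escaping components of transcendental H\'enon maps, the analogues of Baker domains, are constructed in \cite{ABFP,BSZ,BBS,Bel}. Oscillating components are constructed in \cite{ABFP,ABTP} and, for other automorphisms, in \cite{FS}, but these components are wandering.

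Benini, Saracco and Zedda \cite{BSZ} raise the question of which types of automorphisms can have an invariant component with a one-dimensional limit set in its boundary. They point out that the examples with such a limit set in $\C^2$ \cite{JL,BTBP,Rep} all have non-constant Jacobian. We determine the constant Jacobians for which this happens, and we show that the one-variable list is incomplete for transcendental H\'enon maps. There is first an elementary restriction.

\begin{prop}[Restriction on the Jacobian]\label{prop:jac}
Let $F$ be an automorphism of $\C^2$ with constant Jacobian $\delta$. If $F$ has an invariant Fatou component which is neither recurrent nor escaping, then $|\delta|<1$.
\end{prop}

Our main result is the following.

\begin{thm}[Invariant oscillating components]\label{thm:main}
For every $\vartheta\in(-\pi/2,\pi/2)$ there is $r_0>0$ with the following property. If $\delta=\exp(-re^{i\vartheta})$ with $0<r<r_0$, then there is a transcendental H\'enon map of Jacobian $\delta$, with a saddle fixed point at the origin and an invariant Fatou component $U$, such that:
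\begin{enumerate}
\item $U$ is not recurrent, and the constant $0$ is a limit function.
\item $U$ has rank 1 limit functions $\Psi^s,\Psi^u:U\to\partial U\subset\C^2$ with $\Psi^s(U)\subset W^s(0)$ and $\Psi^u(U)\subset W^u(0)$.
\item $U$ has a constant limit function and a rank 1 limit function with values in $\ell^\infty$. In particular $U$ is oscillating.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $\delta\ne0$. There is an automorphism of $\C^2$ with constant Jacobian $\delta$, having an invariant Fatou component $U$ with a one-dimensional limit set in $\partial U\cap\C^2$, if and only if $|\delta|<1$. In that case one can take an iterate of a transcendental H\'enon map, and 1--3 above hold.
\end{cor}

The idea of sending an orbit in along a stable manifold and out along an unstable one, over and over, by Runge approximation comes from the wandering examples in \cite{FS,ABFP}. To obtain an invariant component one has to steer a connected set containing a point together with its image. Such a set cannot be made small, and its orbit is a tube of definite width. Our tube passes near a sequence of saddles tending to infinity. Each of them turns it back once and lets it through on all later excursions, much as the saddle of a Cherry flow separates nearby orbits. This requires stable and unstable manifolds which nearly coincide along open sets.

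We first produce exact coincidences for a locally defined H\'enon map. Here we use Melnikov's method and a Newton scheme, in which the linearized equation is factored as in Levi and Moser \cite{LM}. We then insert rescaled copies of this map further and further away, using the conjugacy $\lim L^{-n}\circ F^n$ from \cite{BSZ} to match them.

Two questions are not settled here. Our orbits are unbounded, so we do not decide whether the theorem of \cite{LP} holds for all dissipative polynomial maps. We also reach small Jacobians only with iterates, and not with a single H\'enon map.

\subsection*{Notation}
We write $\hat\C$ for the Riemann sphere and $(z_n,w_n)$ for the coordinates of $F^n$ when $F$ is understood. Rank always means generic rank. The H\'enon maps associated with functions $f,f_m,g,\dots$ are denoted by $F,F_m,G,\dots$, and they all have the same Jacobian $\delta$.

\section{Components which are neither recurrent nor escaping}

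\begin{proof}[Proof of Proposition~\ref{prop:jac}]
Let $U$ be the component, and let $\Psi=\lim F^{n_j}$ be a limit function with values in $\C^2$. Then $\det d\Psi=\lim\delta^{n_j}$, so $|\delta|\le1$. If $|\delta|=1$ then $\Psi$ is a local biholomorphism. Hence for $x\in U$ and large $j$ we have $\Psi(x)\in F^{n_j}(U)=U$, and $U$ is recurrent.
\end{proof}

In the construction, normality will follow from omitted values.

\begin{lem}\label{lem:normal}
Let $F$ be a H\'enon map and $\Sigma$ a simple arc from $-1$ to $\infty$. If all the functions $z_n$, $n\ge0$, omit $\Sigma$ on a domain $V$, then $V$ lies in the Fatou set.
\end{lem}
\begin{proof}
Fix $x_0\in V$. By Koebe's Theorem the hyperbolic density of $\C\setminus\Sigma$ is at least $c/|z+1|$. By the Schwarz Lemma the functions $(z_n+1)/(z_n(x_0)+1)$ are therefore locally uniformly bounded. Divide the vector $(z_n+1,z_{n-1}+1,1)$ by its norm at $x_0$. The resulting family is locally bounded, and by Hurwitz's Theorem its limits vanish nowhere. Hence the iterates are normal in $\P^2$.
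\end{proof}

\section{Saddle connections for a locally defined H\'enon map}

Fix $\vartheta$ and set
\[
\Lambda=e^{i\vartheta}\R,\qquad y(t)=\Im(e^{-i\vartheta}t),\qquad S_r=\{t\in\C:|y(t)|\le r\}.
\]
Let $\Sigma^*=\{-e^t:t\in\Lambda\}$ and $\Sigma=\Sigma^*\cap\{|z|\ge1\}$. For $\vartheta=0$ the $S_r$ are horizontal strips and $\Sigma=(-\infty,-1]$.

We choose in this order a small height $h$, a small rational number $k>0$, and a small step $\epsilon\in\Lambda$ with $\Re\epsilon>0$. We put
\[
a=1-k,\quad b=1+k,\quad \kappa=2k,\quad \lambda=e^{a\epsilon},\quad \mu=e^{-b\epsilon},\quad \delta=\lambda\mu=e^{-\kappa\epsilon}.
\]
All sufficiently small $\epsilon$ will be allowed, which gives the Jacobians in Theorem~\ref{thm:main}. The constants in $O(k)$ do not depend on $k$ or $\epsilon$.

\emph{Periodic} means $\epsilon$-periodic, and a \emph{trigonometric polynomial} is a Laurent polynomial in $e^{2\pi it/\epsilon}$. A \emph{twist} is a holomorphic function $\theta$ on a strip such that $\theta(t)-t$ is periodic. A germ is \emph{flat} at a point of $\hat\C$ if it vanishes there to order at least $K:=30$. We write $\zeta=z$ near $0$ and $\infty$, and $\zeta=z-1$ near $1$, and we set $f_0(z)=(\lambda+\mu)z$. Given a function $z_j$ on a strip, its \emph{Melnikov sum} is the operator
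\[
\MM_j\psi(t)=\epsilon\sum_{n\in\Z}e^{\kappa(t+n\epsilon)}z_j'(t+n\epsilon)\,\psi(t+n\epsilon).
\]

\begin{prop}[Exact connections]\label{prop:switch}
For suitable $h$, all small $k$, and all $\epsilon$ small in terms of $k$, there are a closed Jordan domain $\UU\subset\hat\C\setminus\{-1\}$ with $0,1,\infty$ in its interior, a function $g$ with $g-f_0$ holomorphic near $\UU$, and holomorphic functions $z_1,\dots,z_4:S_{2h}\to(\operatorname{int}\UU\cap\C^*)\setminus\Sigma^*$ such that:
\begin{enumerate}
\item $g-f_0$ is flat at $0$ and $\infty$, and $g(z)-(1+\delta)-f_0(z-1)$ is flat at $1$.
\item $z_j(t+\epsilon)+\delta z_j(t-\epsilon)=g(z_j(t))$, and there are twists $\theta_j=t+O(k)$ for which
\begin{equation}\label{eq:table}
\begin{array}{c|c}
\Re t\to-\infty&\Re t\to+\infty\\ \hline
z_1\sim e^{at}& z_1-1\sim-e^{-b\theta_1(t)}\\
z_2-1\sim-e^{a\theta_2(t)}& z_2\sim e^{-bt}\\
z_3-1\sim e^{a\theta_3(t)}& z_3\sim e^{at}\\
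z_4\sim e^{-bt}& z_4-1\sim e^{-b\theta_4(t)}
\end{array}
\end{equation}
\item For all trigonometric polynomials $E_1,E_2$ there is $\phi$, holomorphic near $\UU$ and flat at $0,1,\infty$, with $\MM_j(\phi\circ z_j)=E_j$ for $j=1,2$.
\end{enumerate}
\end{prop}

Thus $G$ has saddles at $(0,0)$ and $(1,1)$, both with eigenvalues $\lambda,\mu$. The curves $\gamma_j(t)=(z_j(t),z_j(t-\epsilon))$ satisfy $G(\gamma_j(t))=\gamma_j(t+\epsilon)$. The first two join the saddles in opposite directions, and the last two join $(1,1)$ to infinity. We first solve the limiting problem as $\epsilon\to0$, and then correct the solution.

\subsection{The limiting differential equation}

\begin{lem}\label{lem:arc}
There are a simple arc $\Gamma\subset\hat\C\setminus\Sigma^*$ from $0$ to $\infty$ through $1$, a meromorphic function $A$ near $\Gamma$, and univalent maps $X_1,X_2$ on some $S_r$, with disjoint images avoiding $\Sigma^*$, such that the following holds for $D=A'$ and $Y=2A/D^2$.
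\begin{enumerate}
\item $X_i'=D(X_i)$, and the $X_i(\Lambda)$ are the two components of $\Gamma\setminus\{0,1,\infty\}$. Moreover $X_1\sim e^t$ and $X_2\sim e^{-t}$ as $\Re t\to-\infty$, and $X_i-1\sim(-1)^ie^{-t}$ as $\Re t\to+\infty$.
\item $D-\zeta$ is flat at $0$, $D+\zeta$ is flat at $1$ and $\infty$, and $YD-\zeta$ is flat at all three points.
\item Neither $Y\circ X_1$ nor $Y\circ X_2$ is real valued on $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with smooth data. Choose $\Gamma$ and smooth regular parametrizations $X_i$ of its halves by $\Lambda$, so that the asymptotic formulas in 1 are equalities for large $|t|$. Let each half contain straight segments in the directions $1,e^{\pi i/3},e^{2\pi i/3}$. Define $D(X_i)=X_i'$ and $A(z)=\int_0^zD$. Near $\infty$ we have $A=-z^2/2+A_\infty$, and 2 amounts to
\begin{equation}\label{eq:moments}
A(1)=A_\infty=0.
\end{equation}
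Along the arc $dA=(X_i')^2dt$. By varying the speed inside the three segments, keeping the total time fixed, we can add to $\int(X_i')^2dt$ any nonnegative combination of the numbers $e^{-i\vartheta}e^{2\pi in/3}$, $n=0,1,2$. Every complex number is such a combination, so we can arrange \eqref{eq:moments}.

Suppose that $Y$ is real on one half. On a segment, $A$ then moves in the fixed line $\R D^2$ with velocity $e^{i\vartheta}D^2$, so $\vartheta=0$. Then $A$ is a real multiple of its nonvanishing velocity $D^2$ along the whole half. This forces $D^2$ to stay in one line through $0$, which the three segments contradict. So 3 holds.

To make the data analytic, let $\Theta(x)=(1/x-x)/2$. The Jordan curve $\{0,\infty\}\cup\{\pm e^t:t\in\Lambda\}$ separates the critical values $\pm i$ of $\Theta$. It therefore lifts to a simple arc $\Gamma_0$ from $0$ to $\infty$, along which $\Theta$ runs first through $e^\Lambda$, then $0$, then $-e^\Lambda$. Define $H_0$ on $\Gamma_0$ by $H_0(x)=X_i(t)$ when $\Theta(x)=(-1)^{i+1}e^{-t}$. Near the three points where $\Theta\in\{0,\infty\}$, this function equals $1/\Theta$, $1-\Theta$ and $-\Theta$, respectively.

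We use the $C^1$ form of Mergelyan's Theorem (see \cite{FFW}): on a finite union of disjoint closed disks joined transversally by disjoint smooth arcs, a $C^1$ function holomorphic in the disks is a $C^1$ limit of rational functions. Subtracting a rational function with the jets of $H_0$ and dividing by a flat one, we obtain rational functions $H$, close to $H_0$ in $C^1$, with $H-H_0$ flat at the three points.

The first variation of $\int(X_i')^2dt$ in a compactly supported direction $v$ is $-2\int X_i''v\,dt$. So there are two variations of $H_0$ along which $(A(1),A_\infty)$ has invertible derivative. Approximating these too and applying the Inverse Function Theorem, we can require that $H$ satisfy \eqref{eq:moments}. Now $H$ is univalent near $\Gamma_0$. Replacing $H_0$ by $H$ gives 1 and 2, while 3 is an open condition.
\end{proof}

\begin{lem}\label{lem:flow}
There is $h_0>0$ such that for small $k$ there are a meromorphic function $V_0$ near $\Gamma$, with $V_0-ab\zeta$ flat at $0,1,\infty$, and univalent solutions $Z_1,\dots,Z_4$ on $S_{3h_0}$ of
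\[
Z''+\kappa Z'=V_0(Z)
\]
with the following properties.
\begin{enumerate}
\item They behave as in \eqref{eq:table} with $\theta_j=\id$, up to constant factors $1+O(k)$ in the exponentials and additive errors $O(e^{-4|\Re t|})$.
\item Each $Z_j$ takes values in the image of some $X_i$, and $|y(X_i^{-1}\circ Z_j)|=|y|+O(k)$.
\item For $\sigma\in[h_0,2h_0]$ and each $j$, each boundary line of $S_\sigma$ contains a segment of length $h_0$, lying in a fixed compact set, whose image under $Z_j$ has distance at least $c(k)>0$ from $Z_l(S_\sigma)$ for all $l\ne j$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $v_\pm=(\pm1-kY)D$. Since $v_+^2-v_-^2=-4\kappa A$, we have
\[
v_+v_+'+\kappa v_+=v_-v_-'+\kappa v_-=:V_0.
\]
Thus the solutions of $Z'=v_\pm(Z)$ solve our equation. At each of $0,1,\infty$, the fields $v_\pm$ are $a\zeta$ and $-b\zeta$ in some order, up to flat terms. Hence $V_0-ab\zeta$ is flat.

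Fix $i$ and choose $\tau_0\in\Lambda$ with $Y(X_i(\tau_0))\notin\R$. On $S_{4h_0}$ let
\[
T_\pm(\tau)=\pm\tau_0+\int_{\tau_0}^\tau\frac{d\tau'}{\pm1-kY(X_i(\tau'))}.
\]
These maps are univalent, since $T_\pm'=\pm1+O(k)$. As $Y\circ X_i$ tends exponentially to $1$ or $-1$ at each end, we have $y(T_\pm)=\pm y+O(k)$. The functions $X_i\circ T_\pm^{-1}$ solve $Z'=v_\pm(Z)$. They are $Z_1,Z_2$ for $i=1$ and $Z_4,Z_3$ for $i=2$, and they satisfy 1 and 2.

On compact sets,
\[
T_++T_-=2kI+O(k^2),\qquad I(\tau)=\int_{\tau_0}^\tau Y\circ X_i.
\]
Along $\Lambda$ the function $y(I)$ changes sign at $\tau_0$. Choose two closed disks centered on $\Lambda$, with $y(I)>0$ on the first and $y(I)<0$ on the second, and take $h_0$ much smaller than their radii. In the first disk, $y(T_\pm)=-\sigma$ implies $y(T_\mp)\ge\sigma+ck$. In the second, $y(T_\pm)=\sigma$ implies $y(T_\mp)\le-\sigma-ck$. This gives 3 for two solutions built from the same $X_i$. For the other pairs it holds because $X_1$ and $X_2$ have disjoint images.
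\end{proof}

\subsection{Inverting the Melnikov sums}

Property 3 lets us place singularities along either edge of one strip without meeting the others. For the rest of this section $k$ is fixed. Constants may depend on $k$, but not on $\epsilon$ or $\sigma$. Let
\[
\varpi(z)=z^K(z-1)^K(z+1)^{-3K},
\]
which is flat at $0,1,\infty$.

\begin{lem}\label{lem:inverse}
There are $\eta,C>0$ such that the following holds for small $\epsilon$. Let $\sigma\in[h_0,2h_0]$ and $z_j=Z_j\circ\chi_j$, where $\chi_j$ is holomorphic near $S_\sigma$ and $\|\chi_j-\id\|_{C^3(S_\sigma)}\le\eta$. Let $\mathcal A$ be the union of the images under the $z_j$ of the segments in Lemma~\ref{lem:flow}.

Let $E_1,\dots,E_4$ be periodic functions, continuous on $S_\sigma$ and holomorphic inside, with $|E_j|\le1$. Then there is $\phi$, holomorphic on $\hat\C\setminus(\mathcal A\cup\{-1\})$, such that $\MM_j(\phi\circ z_j)=E_j$ for all $j$ and
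\begin{equation}\label{eq:phibound}
|\phi(z)|\le C|\varpi(z)|\bigl(1+\dist(z,\mathcal A)^{-1}\bigr)
\end{equation}
on a fixed neighborhood of $\Gamma$ containing all $Z_j(S_{3h_0})$.
\end{lem}
\begin{proof}
We use the following estimate for Riemann sums. Suppose that $q$ is holomorphic on a strip, tends to $0$ at its ends, and satisfies $\int|q'|\le C$ on each line parallel to $\Lambda$. Then
\begin{equation}\label{eq:riemann}
\epsilon\sum_n q(t+n\epsilon)=\int_\Lambda q+O(|\epsilon|),
\end{equation}
where sums and integrals are taken symmetrically.

We first treat the constant terms. For a polynomial $p$ in $1/(z+1)$, consider the four numbers $\int_\Lambda e^{\kappa t}Z_j'\cdot(\varpi p)(Z_j)\,dt$. After a shift of contour they are the integrals of $p$ against the measures $\pm e^{\kappa T_\pm\circ X_i^{-1}}\varpi\,dz$ on the halves of $\Gamma$. These measures are linearly independent, because $T_+-T_-$ is not constant. Our polynomials are dense among the continuous functions on $\Gamma$. Together with \eqref{eq:riemann}, this gives fixed functions $\phi_l=\varpi p_l$ such that
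\begin{equation}\label{eq:zero}
\MM_j(\phi_l\circ z_j)=\delta_{jl}+O(\eta+|\epsilon|),
\end{equation}
where $\delta_{jl}$ is Kronecker's symbol.

Next shorten the segments so that each consists of $M$ periods, with $M|\epsilon|\ge h_0/2$. Let $I_l$ be the union of the two segments belonging to $z_l$, oriented as the boundary of $S_\sigma$. Put
\[
\mathcal K_l(\tau,z)=\frac{e^{-\kappa\tau}\varpi(z)}{\varpi(z_l(\tau))\,(z_l(\tau)-z)},\qquad
\phi_E(z)=\sum_l\frac1{2\pi iM\epsilon}\int_{I_l}E_l(\tau)\mathcal K_l(\tau,z)\,d\tau.
\]
This function satisfies \eqref{eq:phibound}. For $\tau\in I_l$, consider
\[
q(t)=e^{\kappa t}z_j'(t)\mathcal K_l(\tau,z_j(t))-\frac{\delta_{jl}}{\tau-t}.
\]
It is $C^1$ on $S_\sigma$, with $q=O((1+|t|)^{-1})$ and $q'=O((1+|t|)^{-2})$ uniformly. For $j\ne l$ this follows from Lemma~\ref{lem:flow}(3) when $\eta$ is small. For $j=l$ the poles cancel, and the bounds follow from univalence and the $C^3$ bound. So \eqref{eq:riemann} applies to $q$. Moreover
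\[
\epsilon\sum_n\frac1{\tau-t-n\epsilon}=\pi\cot\frac{\pi(\tau-t)}\epsilon.
\]
Cauchy's formula on the cylinder $\C/\epsilon\Z$ now gives
\[
\MM_j(\phi_E\circ z_j)=E_j+c_j+O(|\epsilon|),
\]
where the $c_j$ are bounded constants, linear in $E$, and the error is continuous on $S_\sigma$. By \eqref{eq:zero}, the map $E\mapsto\phi_E-\sum c_l\phi_l$ is a right inverse up to an operator of norm $O(\eta+|\epsilon|)$. A Neumann series finishes the proof.
\end{proof}

\subsection{Correction of the approximate solution}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
Write $g=(1+\delta)z+\epsilon^2V$. The equation in 2 becomes $\mathcal Dz_j=V(z_j)$, where
\[
\mathcal Dz(t)=\epsilon^{-2}\bigl[z(t+\epsilon)-(1+\delta)z(t)+\delta z(t-\epsilon)\bigr]=z''+\kappa z'+O(\epsilon).
\]
We measure the residuals $R_j=\mathcal Dz_j-V(z_j)$ in the norm $\|R\|_\sigma=\sup_{S_\sigma}|R|e^{3|\Re t|}$. Start with $z_j=Z_j$ and $V=c_\epsilon V_0/(ab)$, where
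\[
c_\epsilon=\epsilon^{-2}(\lambda+\mu-1-\delta)=ab+O(\epsilon).
\]
Then 1 holds. Both $e^{at}$ and $e^{-bt}$ solve $\mathcal Dz=c_\epsilon z$, so Lemma~\ref{lem:flow}(1) gives $\|R_j\|_{2h_0}=O(|\epsilon|)$.

\emph{One step.} Suppose that the $z_j$ are as in Lemma~\ref{lem:inverse}, and let $\EE=\max_j\|R_j\|_\sigma$. That lemma gives $\phi$ such that the functions $\psi_j=\phi\circ z_j-R_j$ satisfy
\[
\MM_j\psi_j=0,\qquad \|\psi_j\|_{\sigma-r}\le C\EE/r\quad\text{for small }r>0.
\]
Drop the index $j$ and define
\[
d(t)=\frac{\epsilon^2}{e^{\kappa t}z'(t)z'(t+\epsilon)}\sum_{n\le0}e^{\kappa(t+n\epsilon)}z'(t+n\epsilon)\psi(t+n\epsilon),\qquad
p(t)=\sum_{n<0}d(t+n\epsilon).
\]
Since $\MM\psi=0$, for $\Re t>0$ we may replace the sum in $d$ by minus the sum over $n>0$. At each end $|z'|$ is comparable to $|e^{at}|$ or $|e^{-bt}|$. Hence
\[
\|z'd\|_{\sigma-r}\le C|\epsilon|\EE/r,\qquad |p|\le C\EE/r\ \text{ on }S_{\sigma-r}.
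\]
In particular $p(t+n\epsilon)$ converges as $n\to\pm\infty$. Set
\[
B(x,t)=\epsilon^{-2}\bigl[z'(x+\epsilon)d(t)-\delta z'(x-\epsilon)d(t-\epsilon)\bigr].
\]
By the definition of $d$ we have $B(t,t)=\psi(t)$. For $t\in S_{\sigma-2r}$ and $|x-t|\le r$, Cauchy's estimate for $d'$ and the bound $z''=O(z')$ give
\[
|B(x,t)|\le C\EE r^{-2}e^{-3|\Re t|}.
\]
Assume that $\EE/r^2$ is small. Put $t^*=t+p(t)$, and replace $z$ by $\tilde z(t)=z(t^*)$ and $V$ by $V+\phi$. Then
\[
\tilde z(t+\epsilon)=z(t^*+\epsilon+d(t)),\qquad \tilde z(t-\epsilon)=z(t^*-\epsilon-d(t-\epsilon)).
\]
By Taylor's formula the new residual is
\[
\tilde R(t)=B(t^*,t)-\psi(t^*)+O\bigl(\EE^2r^{-2}e^{-3|\Re t|}\bigr).
\]
Comparing with $B(t,t)-\psi(t)=0$ and using Cauchy's estimates, we obtain
\[
\|\tilde R\|_{\sigma-2r}\le C\EE^2r^{-4},\qquad \|p\|_{C^3(S_{\sigma-2r})}\le C\EE r^{-4}.
\]

\emph{Convergence.} Iterate with $r_n=2^{-n-3}h_0$, $n\ge0$, starting from $\sigma=2h_0$. For small $\epsilon$ the errors $\EE_n$ decay superexponentially and $\sum\EE_nr_n^{-4}=O(|\epsilon|)$. So the hypothesis of Lemma~\ref{lem:inverse} persists, and on $S_{3h_0/2}$ we get limits $z_j=Z_j\circ\chi_j$ with $\chi_j=\id+O(\epsilon)$.

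By Lemma~\ref{lem:flow}(2), all the sets $\mathcal A$, for all $\sigma\in[h_0,2h_0]$, stay at a positive distance from
\[
\{0,1,\infty\}\cup X_1(S_{h_0/2})\cup X_2(S_{h_0/2}).
\]
This compact set is connected and has connected complement. Let $\UU$ be a small closed Jordan neighborhood of it. By \eqref{eq:phibound} the sum of the corrections $\phi$ converges near $\UU$ and is flat at $0,1,\infty$. This gives $g$, property 1, and the equation in 2 on $S_{h_0/3}$.

At each end $\chi_j$ is asymptotic to a twist $t+O(\epsilon)$. For small $\epsilon$ we therefore have \eqref{eq:table} with a twist $t+O(k)$ at both ends. Let $\theta$ be the twist at the end $0$ or $\infty$, and replace $z_j$ by $z_j\circ\theta^{-1}$. This gives 2 with $h=h_0/8$.

Under this replacement the new Melnikov sum at $\theta(t)$ is the old one at $t$, multiplied by the periodic function $e^{\kappa(\theta(t)-t)}/\theta'(t)$. Hence 3 follows from Lemma~\ref{lem:inverse} with $\sigma=h_0$.
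\end{proof}

\section{A transcendental H\'enon map with an invariant oscillating Fatou component}

Fix the objects of Proposition~\ref{prop:switch}. We may assume that $e^{at}$ and $e^{-bt}$ are injective and omit $\Sigma^*$ on $S_{2h}$. By Cauchy's estimates, $\theta_j^{\pm1}=t+O(k)$ in $C^3(S_h)$.

Let $\RR$ be the set of rational functions $f$ whose finite poles lie on $\Sigma$ and for which $f-f_0$ is flat at $0$ and $\infty$. We will only use orbits which stay in $\mathcal X=(\C\setminus\Sigma)^2$. The entire function in Theorem~\ref{thm:main} will be a limit of elements of $\RR$.

\subsection{Coordinates near a saddle and near infinity}

In the linear coordinates given by $z=u+s$, $w=u/\lambda+s/\mu$, the map $F_0$ is $L(u,s)=(\lambda u,\mu s)$. Let $\omega=du\wedge ds$. For $t$ in the interior of $S_h$, we define \emph{out-coordinates} and \emph{in-coordinates} $(t,N)$ by
\[
(u,s)=(e^{at},Ne^{-bt}/a)\qquad\text{and}\qquad(u,s)=(Ne^{at}/b,e^{-bt}),
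\]
respectively. In both systems $L(t,N)=(t+\epsilon,N)$ and $\omega=e^{-\kappa t}dt\wedge dN$. For a twist $\theta$ we write
\[
J_\theta(t)=e^{\kappa(\theta(t)-t)}/\theta'(t).
\]

The following normal form is standard; see for example \cite{DF}.

\begin{lem}\label{lem:chart}
Let $G$ have constant Jacobian and a fixed point with differential $L$. There is a chart, tangent to the identity and depending holomorphically on parameters, in which
\[
G(u,s)=\bigl(\lambda u(1+O(us)),\ \mu s(1+O(us))\bigr).
\]
The chart preserves $\omega$ along the axes. Every orbit segment in the chart satisfies
\begin{equation}\label{eq:pass}
u_n=\lambda^nu_0\bigl(1+O(u_0s_0)\bigr),\qquad s_n=\mu^ns_0\bigl(1+O(u_0s_0)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Take the linearizing parametrizations of the invariant manifolds as axes. Then
\[
G=\bigl(\lambda u(1+A(s)+O(us)),\ \mu s(1+B(u)+O(us))\bigr)
\]
for some $A,B$ vanishing at $0$. Multiply $u$ by $\prod_{n\ge0}(1+A(\mu^ns))$ and divide $s$ by $\prod_{n\ge1}(1+B(\lambda^{-n}u))$. This gives the normal form. Its Jacobian is $\delta$ on the axes, so there the Jacobian of the chart is invariant, hence equal to $1$. Finally $|u_ns_n|$ decays geometrically in a small chart, since $|\delta|<1$. This gives \eqref{eq:pass}.
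\end{proof}

Suppose that $f-f_0$ is flat at $\infty$. For large $R$ the cone $\{|s|<|u|/2,\ |u|>R\}$ is forward invariant, and on it
\[
\Phi^+=\lim_{n\to\infty}L^{-n}\circ F^n=\id+O(|u|^{-K}),
\]
because the increments are $O(|\mu|^{-n}|\lambda^nu|^{-K})$. The map $\Phi^+$ preserves $\omega$ and conjugates $F$ to $L$, and we extend it by iteration.

We call $x$ \emph{outgoing, with coordinates $(t,N)$}, if its forward orbit stays in $\mathcal X$ and enters the cone, and $\Phi^+(x)$ has out-coordinates $(t,N)$. We define \emph{incoming} points in the same way, using backward orbits, the cone $\{|u|<|s|/2,\ |s|>R\}$, the map $\Phi^-=\lim L^n\circ F^{-n}$, and in-coordinates. These are open conditions. Both they and the coordinates are stable under perturbations of $f$ which are flat at $\infty$, and small near $\infty$ and near the orbit.

\subsection{Inserting the connections at a large scale}

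Define twists $\beta_1,\beta_2=t+O(k)$ by
\[
\beta_1=\theta_1+\tfrac1a\log(J_{\theta_1}/b),\qquad \beta_2=\theta_2-\tfrac1b\log(J_{\theta_2}/a).
\]
In the next statement, outgoing and incoming refer to $f$ unless we say otherwise.

\begin{prop}[Insertion]\label{prop:insert}
Let $f\in\RR$ and let $P^+,P^-$ be trigonometric polynomials. There are $f_m\in\RR$, indexed by the multiples of a fixed integer, such that $f_m-f\to0$ locally uniformly in $\C$ and the following holds for $t,\xi$ in the interior of $S_{h/3}$.
\begin{enumerate}
\item[(a)] Let $x$ be outgoing with coordinates $(t,N)$, where $N-P^+(t)=e^{a\xi}$. Put $t'=\theta_2^{-1}(\beta_1(t)+\xi)$, and let $x'$ be incoming with coordinates $(t',P^-(t'))$. Then $F_m^{n_m}(x)\to x'$, and these orbit segments lie in $\mathcal X$ for large $m$. Also $\lambda^{-m}F_m^{m+j}(x)\to\gamma_1(t+j\epsilon)$ for each $j\in\Z$.
\item[(b)] Let $x$ be outgoing with $N-P^+(t)=-e^{a\xi}$. Then $x$ is outgoing for $f_m$ when $m$ is large, with first coordinate $\theta_3^{-1}(\beta_1(t)+\xi)+c_m+o(1)$.
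\item[(c)] Let $x$ be incoming with $N-P^-(t)=-e^{-b\xi}$. Then $x$ is incoming for $f_m$ when $m$ is large, with first coordinate $\theta_4^{-1}(\beta_2(t)+\xi)+c_m'+o(1)$.
\end{enumerate}
The numbers $n_m\in\N$ and $c_m,c_m'\in\epsilon\Z$ depend only on $m$. All statements are locally uniform in $x$ and $x'$.
\end{prop}
\begin{proof}
\emph{Passing from one saddle to the other.} Consider $g+\phi$, where $\phi$ is small, flat at $0,1,\infty$, and varies in a finite-dimensional space. At the origin we use the out- and in-coordinates of the chart of Lemma~\ref{lem:chart}. At $(1,1)$ we use those of $-(u,s)$, where $(u,s)$ is the corresponding chart. We extend these coordinates along the invariant manifolds by iteration. They are then well defined up to errors $O(N)$ in $t$ and $O(N^2)$ in $N$.

We claim that, for some constant $c\ne0$, a point with coordinates $(t,N)$ at the origin has the following coordinates at $(1,1)$:
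\begin{equation}\label{eq:trans}
\begin{aligned}
&\bigl(\theta_1(t),\ J_{\theta_1}(t)\,[N+c\,\MM_1(\phi\circ z_1)(t)]\bigr)&&\text{near }\gamma_1,\\
&\bigl(\theta_2(t),\ J_{\theta_2}(t)\,[N-c\,\MM_2(\phi\circ z_2)(t)]\bigr)&&\text{near }\gamma_2.
\end{aligned}
\end{equation}
The errors are $O(|N|+\|\phi\|)$ in the first entry and $O(|N|^2+\|\phi\|^2)$ in the second.

For $\phi=0$ this follows from \eqref{eq:table} and the expression of $\omega$. The change of coordinates is holomorphic in $\phi$, so it remains to compute its first variation. Let $\dot x_n$ be the first variation of the orbit $\gamma_j(t+n\epsilon)$. In the coordinates $(z,w)$ it satisfies $\dot x_{n+1}=dG\,\dot x_n+(\phi(z_j(t+n\epsilon)),0)$. Hence the quantity
\[
e^{\kappa(t+n\epsilon)}\,\omega\bigl(\gamma_j'(t+n\epsilon),\dot x_n\bigr)
\]
increases at each step by a fixed multiple of the $n$th term of $\MM_j(\phi\circ z_j)$. It tends to $0$ as $n\to-\infty$ if the orbit varies in the unstable manifold, and as $n\to+\infty$ if it varies in the stable manifold. Summing over $n$ proves the claim.

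\emph{Definition of $f_m$.} By Proposition~\ref{prop:switch}(3) we can choose $\phi^\pm$ with
\[
c\,\MM_1(\phi^+\circ z_1)=-P^+,\quad c\,\MM_2(\phi^-\circ z_2)=P^-,\quad \MM_2(\phi^+\circ z_2)=\MM_1(\phi^-\circ z_1)=0.
\]
Put $m'=am/b$. As $k$ is rational, we can take $m$ so that $m/2$, $m'/2$, $2m/a$ and $2m'/b$ are integers. Let
\[
\rho=\lambda^m=\mu^{-m'},\qquad \eta^+=e^{-2m\epsilon},\qquad \eta^-=e^{-2m'\epsilon},\qquad g_m=g+\eta^+\phi^++\eta^-\phi^-.
\]
Note that $\eta^+=o(\eta^-)$ and $(\eta^-)^2=o(\eta^+)$. By Runge's Theorem there is a rational function $\psi_m$, with its only pole at $-1$ and flat at $0$ and $\infty$, such that $|\psi_m-(g_m-f_0)|\le|\rho|^{-K}$ on $\UU$. Set
\[
f_m(z)=f(z)+\rho\,\psi_m(z/\rho).
\]
The new pole is $-\rho\in\Sigma$, so $f_m\in\RR$. By flatness at $0$, $f_m-f\to0$ locally uniformly.

\emph{Orbits of $G_m$.} In cases (a) and (b), start at $\Phi^+(x)/\rho$. The chart at the origin is tangent to the identity. So by \eqref{eq:pass}, after $m$ steps the out-coordinates are $(t+o(1),\eta^+(N+o(1)))$, and the point tends to $\gamma_1(t)$. By \eqref{eq:trans} its in-coordinates at $(1,1)$ are
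\[
\bigl(\theta_1(t)+o(1),\ \eta^+J_{\theta_1}(t)(N-P^+(t)+o(1))\bigr).
\]
Since $\lambda^{2m/a}\eta^+=1$, after $2m/a$ further steps \eqref{eq:pass} gives
\[
u=\mp e^{a(\beta_1(t)+\xi)}+o(1),\qquad s=O(\mu^{2m/a})=o(\eta^-),
\]
with the upper sign in case (a). In case (b) the point thus tends to $\gamma_3(\theta_3^{-1}(\beta_1(t)+\xi))$.

In case (a) it tends to $\gamma_2(t')$, and by \eqref{eq:trans} its in-coordinates at the origin are $(t'+o(1),\eta^-(P^-(t')+o(1)))$. After $m'$ more steps, that is at time
\[
n_m=m+2m/a+m'\le5m,
\]
it equals $(\Phi^-(x')+o(1))/\rho$.

In case (c), iterate backwards from $\Phi^-(x)/\rho$. After $m'$ steps the in-coordinates at the origin are $(t+o(1),\eta^-(N+o(1)))$. By \eqref{eq:trans}, in the chart at $(1,1)$ we have $s=\eta^-(e^{-b(\beta_2(t)+\xi)}+o(1))$. After $2m'/b$ further steps the point tends to $\gamma_4(\theta_4^{-1}(\beta_2(t)+\xi))$.

\emph{Comparison with $F_m$.} In case (a), choose $x_m'\to x'$ with $\Phi^-(x'_m)=\rho\,G_m^{n_m}(\Phi^+(x)/\rho)$. Consider the sequence
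\[
x_n=\begin{cases}F^n(x),&0\le n\le m/2,\\
\rho\,G_m^n(\Phi^+(x)/\rho),& m/2<n\le n_m-m'/2,\\
F^{n-n_m}(x_m'),& n_m-m'/2<n\le n_m.\end{cases}
\]
Its first coordinate is $O(|\rho|^{1/2})$ in the outer ranges, and at least a constant times $|\rho|^{1/2}$ in modulus in the middle range. At each junction both formulas are within $O(|\rho|^{1-K/2})$ of the same orbit of $L$. By flatness,
\[
F_m(x_n)=x_{n+1}+O(|\rho|^{1-K/2})\qquad\text{for all }n.
\]
The coordinates of $x_n$ stay at a fixed positive distance from $\Sigma$, because $\rho\Sigma^*=\Sigma^*$ and the $z_j$ avoid $\Sigma^*$. On balls of a fixed radius about the $x_n$, the differentials $dF_m$ are uniformly bounded. Except for a bounded number of indices they are close enough to $L$ to have norm at most $|\lambda|^2$. Therefore
\[
F_m^n(x)-x_n=O\bigl(m|\lambda|^{10m}|\rho|^{1-K/2}\bigr)=O(m|\rho|^{-4})\to0,
\]
which proves (a).

In case (b) the same comparison applies up to time $m+2m/a$. From then on we use that $\rho^{-1}f_m(\rho z)-g(z)\to0$ uniformly on $\UU$ away from $0$. The point $\gamma_3(\tau)$ is outgoing for $g$ with first coordinate $\tau$, and multiplication by $\rho$ adds $m\epsilon$ to this coordinate. So (b) follows from the stability of outgoing points. Case (c) is the same for the inverse maps, since $\|L^{-1}\|<|\lambda|^2$.
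\end{proof}

\subsection{The inductive step}

For $f\in\RR$, let $\gamma^u(\tau)$ and $\gamma^s(\tau)$ be the points $(e^{a\tau},0)$ and $(0,e^{-b\tau})$ of the chart at the origin, extended by iteration. Put $S=S_{h/4}$.

Suppose that for all $\tau\in S$ the point $\gamma^u(\tau)$ is outgoing and $\gamma^s(\tau)$ is incoming, with coordinates $(\theta^u(\tau),N^u(\tau))$ and $(\theta^s(\tau),N^s(\tau))$. Then $\theta^u,\theta^s$ are twists and $N^u,N^s$ are periodic. We call $f$ \emph{straight} if $\theta^u$ and $\theta^s$ are at $C^2(S)$-distance less than $k$ from translations by elements of $\Lambda$.

Whenever $\theta^u$ is univalent, we define the \emph{natural coordinates} $(\tau,\nu)$ of an outgoing point by
\[
t=\theta^u(\tau),\qquad N=N^u(\tau)+J_{\theta^u}(\tau)\,\nu,
\]
and likewise for incoming points. In these coordinates the invariant curve is $\tau\mapsto(\tau,0)$, the map is $(\tau,\nu)\mapsto(\tau+\epsilon,\nu)$, and $\omega=e^{-\kappa\tau}d\tau\wedge d\nu$. We use two consequences of this expression.
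\begin{itemize}
\item[(N1)] Take two coordinate systems near a compact piece of the curve. If in both the curve is $\tau\mapsto(\tau,0)$ and $\omega$ has this expression along it, then $\tau_2=\tau_1+O(\nu_1)$ and $\nu_2=\nu_1(1+O(\nu_1))$. This applies in particular to the out- or in-coordinates of the chart at the origin.
\item[(N2)] The function $\nu$ is obtained by integrating $e^{\kappa\tau}\omega/d\tau$ along the level curves of $\tau$, starting from the invariant curve. Hence if a sequence of functions $\tau$ and the invariant curves converge, so do the functions $\nu$.
\end{itemize}

\begin{lem}\label{lem:step}
There are $C>0$ and $j_0\in\N$ with the following property. Let $f\in\RR$ be straight, and let $Q$ be a compact set of outgoing points whose natural coordinates satisfy
\begin{equation}\label{eq:profile}
\tau\in S_{h/8},\qquad |\nu/\nu_0-1|<\eta\le k^2,\qquad\text{for some }\nu_0\in a\mu^{\N}.
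\end{equation}
Let $x_0\in Q$ and $\eta'>0$. Then there is a straight $\tilde f\in\RR$, with $\tilde f-f$ arbitrarily small on any given disk, for which $Q$ is outgoing and
\[
|y(\tilde\tau)-y(\tau)|\le C\eta/k,\qquad |\tilde\nu/\tilde\nu_0-1|<\eta'\quad\text{for some }\tilde\nu_0\in a\mu^\N.
\]
Moreover, each of the following holds for $\tilde F$ at some time $n>1/\eta'$:
\begin{itemize}
\item[(i)] $\tilde F^n(Q)$ is within $\eta'$ of the origin;
\item[(ii)] $\tilde F^n(Q)$ is within $\eta'$ of $[\lambda:1:0]$ in $\P^2$;
\item[(iii)] $\|\tilde F^n(x_0)\|>1/\eta'$, and at $x_0$ the ratios $z_n/w_n$ and $z_{n+j_0}/w_{n+j_0}$ are within $|\lambda-1|/3$ of $\lambda$ and $1$, respectively.
\end{itemize}
\end{lem}
\begin{proof}
We apply Proposition~\ref{prop:insert} twice. The first insertion sends $Q$ back past the origin, and the second restores straightness. By Runge's Theorem on $\C/\epsilon\Z$, periodic functions holomorphic near $\theta^u(S)$ or $\theta^s(S)$ can be approximated there by trigonometric polynomials. Estimates $O(k)$ for functions on $S$ are meant in $C^1$.

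\emph{First insertion: the choice of $P^+$.} Let $c^u,c^s\in\Lambda$ be the translations close to $\theta^u,\theta^s$. By straightness,
\[
\Delta:=\nu_0J_{\theta^u}=e^{a\xi_0}(1+O(k))\qquad\text{for some }\xi_0\in\Lambda.
\]
Choose $\xi_1\in\Lambda$ with $|e^{a\xi_1}|=k|e^{a\xi_0}|$. Put $c=\xi_1+c^u-c^s$ and
\[
\xi(\tau)=\theta_2(\theta^s(\tau+c))-\beta_1(\theta^u(\tau))=\xi_1+O(k).
\]
Choose $P^+$ so that $P^+\circ\theta^u$ is within $\eta|e^{a\xi_0}|$ of $N^u+\Delta-e^{a\xi}$ in $C^1(S)$. Then
\[
N-P^+=e^{a(\xi(\tau)+O(\eta/k))}\ \text{ on }Q,\qquad N-P^+=-e^{a(\xi_0+O(k))}\ \text{ on }\gamma^u.
\]
Thus $Q$ is in case (a), with $t'=\theta^s(\tau')$ and $\tau'=\tau+c+O(\eta/k)$. A neighborhood of each compact piece of $\gamma^u$ is in case (b).

The local invariant manifolds of $F_m$ converge to those of $F$. So by (b), the new twists $\theta^u$ converge, after subtracting $c_m$, to a twist which is $O(k)$-close to a translation along $\Lambda$. By (N2), the new natural coordinates converge near compact pieces of $\gamma^u$ to a system $(\tau_\infty,\nu_\infty)$ to which (N1) applies. This system does not depend on $P^-$.

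\emph{First insertion: the choice of $P^-$.} For a large integer $n$, choose $P^-$ so that
\[
P^-\circ\theta^s=N^s+b\lambda^{-n}J_{\theta^s}\bigl(1+O(1/n)\bigr)\quad\text{in }C^1(S).
\]
Then $\gamma^s$ is in case (c), with $\xi$ equal to an element of $\Lambda$ plus $O(k)$. So the new $\theta^s$ is also $O(k)$-close to a translation along $\Lambda$.

For $x\in Q$, let $x'$ be the incoming point near $\gamma^s(\tau')$ with coordinates $(t',P^-(t'))$. As $n\to\infty$ its natural coordinates are $(\tau',b\lambda^{-n}(1+o(1)))$. Its $F$-orbit follows $\gamma^s$ into the chart at the origin. By (N1) and \eqref{eq:pass} it passes within $o(1)$ of the origin, and for a fixed $n_0$ the point $F^{n-n_0}(x')$ has out-coordinates
\[
\bigl(\tau'-n_0\epsilon+o(1),\ a\mu^n(1+o(1))\bigr)
\]
in the chart. By (N1) again, its coordinates $(\tau_\infty,\nu_\infty)$ have the same form.

Fix $n$ large, and then take $m$ large. By (a), the points $F_m^{n_m+n-n_0}(x)$ are as close to $F^{n-n_0}(x')$ as we wish. Hence $Q$ is outgoing for $f_m$, its natural coordinates satisfy the required estimates with $\tilde\nu_0=a\mu^n$, and (i) holds.

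The ratio $z_1(t)/z_1(t-\epsilon)$ of the coordinates of $\gamma_1$ tends to $\lambda$ at one end of $S_h$ and to $1$ at the other. So the last assertion of (a) gives (iii), with $j_0$ depending only on $\gamma_1$.

\emph{Second insertion.} Rename the function just obtained $f$, and use its natural coordinates. Since $\Phi^+$ is close to the identity in the cone, a high iterate of $Q$ lies in a relatively compact open set $\mathcal N$ of outgoing points of the form $\{\tau\in\text{a rectangle},\ |\nu|<R\}$. For $c\in\Lambda$ put
\[
\xi^u(\tau)=\theta_3(\tau+c)-\beta_1(\theta^u(\tau)),\qquad \xi^s(\tau)=\theta_4(\tau)-\beta_2(\theta^s(\tau)).
\]
Choose $P^+\circ\theta^u$ close to $N^u+e^{a\xi^u}$, and $P^-\circ\theta^s$ close to $N^s+e^{-b\xi^s}$, on a neighborhood of $S$. By (b) and (c), if the approximations are good and $m$ is large, the new twists are arbitrarily close to translations along $\Lambda$. Thus $f_m$ is straight.

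As $\Re c\to+\infty$ we have $N-P^+=-e^{a\xi^u}(1+o(1))$ uniformly on $\mathcal N$. So for $\Re c$ large, and then $m$ large, all of $\mathcal N$ is outgoing for $f_m$, and the new coordinate $\tau$ is arbitrarily close to the old one. By (N2) the same holds for $\nu$. The estimates on $Q$ and the properties (i) and (iii) therefore persist. Finally, (ii) holds at all large times because $Q$ is outgoing.
\end{proof}

\subsection{The Fatou component and its limit functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose positive numbers $\eta_j\le k^2$, $j\ge0$, with $\sum C\eta_j/k<h/16$. The linear function $f_0$ is straight, and its natural coordinates are $(t,N)$. For a large $n$ and $\nu_0=a\mu^n$, let
\[
Q=\bigl\{(t,N):\ \dist(t,[0,\epsilon])\le h/16,\ |N/\nu_0-1|\le\eta_0/2\bigr\}.
\]
This set is outgoing. Its interior $V$ is connected and meets $F_0(V)$. Fix $x_0\in V$.

We construct straight functions $f_j\in\RR$, without poles in $\{|z|\le j\}$, for which $Q$ satisfies \eqref{eq:profile} with $\eta=\eta_j$. Given $f_j$, apply Lemma~\ref{lem:step} with $\eta'=\eta_{j+1}$. The choice of the $\eta_j$ keeps $\tau$ in $S_{h/8}$.

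Next use Runge's Theorem, with interpolation at $0$ and $\infty$, to move the poles along $\Sigma$ out of $\{|z|\le j+1\}$. The change is arbitrarily small outside a thin neighborhood of a compact subarc of $\Sigma\cap\{|z|>j\}$. The orbits of $Q$ and the curves $\gamma^u(S),\gamma^s(S)$ stay away from $\Sigma$, so all the conclusions of the lemma persist. Call the result $f_{j+1}$.

At each stage, make the changes so small that $f_j$ converges locally uniformly to an entire function $f$, and that the limit map $F$ retains the following open conditions:
\begin{itemize}
\item $F(V)\cap V\ne\emptyset$;
\item for each $j$, the first $j$ iterates of $Q$ lie in $\mathcal X$;
\item the statements (i)--(iii) obtained at each stage.
\end{itemize}
The origin is a saddle of $F$. By Lemma~\ref{lem:normal}, $V$ lies in a Fatou component $U$, and $U$ is invariant because $F(V)$ meets $V$.

By (i), (ii) and the identity principle, the constants $0$ and $[\lambda:1:0]$ are limit functions on $U$. By (iii) there is a limit function with values in $\ell^\infty$ which takes different values at $x_0$ and $F^{j_0}(x_0)$, and so has rank 1. This proves 3. For polynomial $f$, every unbounded forward orbit of $F$ would tend to infinity \cite{BS91a} (this is immediate if $f=f_0$). Hence $f$ is transcendental.

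For an automorphism with constant Jacobian, every limit function on a recurrent invariant component takes its values in that component \cite{ABFP}. The saddle is not in the Fatou set, so $U$ is not recurrent. This proves 1, and shows that all limit sets in $\C^2$ lie in $\partial U$.

It remains to prove 2. Let $B$ be a small closed bidisk in the chart at the origin. The orbit of $x_0$ is unbounded and accumulates at $0$. Consider its maximal stretches in $B$ which pass closer and closer to $0$. Their first points accumulate on $W^s_{\rm loc}(0)\setminus\{0\}$, and their last points on $W^u_{\rm loc}(0)\setminus\{0\}$. We obtain limit functions $\Psi^s,\Psi^u:U\to\C^2$ whose values at $x_0$ lie in these two sets.

These values are not fixed by $F$, and limit functions commute with $F$. So $\Psi^s$ and $\Psi^u$ are not constant. Their Jacobians vanish because $|\delta|<1$, so they have rank 1.

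The maps $F^n\circ\Psi^s$ are again limit functions. They are therefore equicontinuous, and they tend to $0$ at $x_0$. For $x$ near $x_0$ the orbit of $\Psi^s(x)$ thus eventually stays in $B$, and so converges to $0$. By normality and the identity principle, $F^n\circ\Psi^s\to0$ on all of $U$. Hence $\Psi^s(U)\subset W^s(0)$. The same argument with $F^{-n}\circ\Psi^u$ gives $\Psi^u(U)\subset W^u(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A rank 1 limit function with values in $\C^2$ has Jacobian $0=\lim\delta^{n_j}$, so $|\delta|<1$ is necessary.

Conversely, write $\delta=\exp(-re^{i\vartheta})$ with $r>0$ and $|\vartheta|<\pi/2$. For a large integer $p$, Theorem~\ref{thm:main} gives $F$ and $U$ for the Jacobian $\exp(-re^{i\vartheta}/p)$. Then $F^p$ has Jacobian $\delta$, and $U$ lies in an invariant Fatou component $U'$ of $F^p$.

If $\Psi$ is a limit function of $F$ on $U$, then $\Psi\circ F^j$ is a limit function of $F^p$ on $U$ for some $0\le j<p$. By normality it extends to a limit function of the same rank on $U'$. Non-recurrence and the inclusions in $W^s(0)$ and $W^u(0)$ follow as in the previous proof.
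\end{proof}

\end{document}
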